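# Baxter operators and Hamiltonians of gl(n) spin chains from Γ(z+1) = zΓ(z)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frassek, Łukowski, Meneghelli and Staudacher showed that products of gamma functions of shifted weights solve two Yang–Baxter equations. One solution gives Baxter Q-operators for arbitrary representations of $\mathfrak{gl}_n$. The other gives Hamiltonians for rectangular representations. We deduce both, in a few lines each, from a matrix form of $\Gamma(z+1)=z\Gamma(z)$. We then derive the digamma Hamiltonian and the functional relations, and give an R-matrix for non-rectangular finite-dimensional representations.

## 1. Statement and background

### Notation

Modules are complex and of at most countable dimension. Let $E_{ij}$ be the generators of $\mathfrak{gl}_n$ and $e_{ij}$ the matrix units. For a module $V$ put
$$\hat V=\mathbb C^n\otimes V,\qquad M=\sum_{i,j}e_{ij}\otimes E_{ji},\qquad \mathcal L(u)=u+M .$$
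The operator $M$ commutes with the action of $\mathfrak{gl}_n$ on $\hat V$. A tilde marks operators belonging to a second module $W$.

The centre $Z$ of $U(\mathfrak{gl}_n)$ is the algebra of symmetric polynomials in the shifted weights $\ell_1,\dots,\ell_n$. On a module of highest weight $\lambda$ one has $\ell_k=\lambda_k-k+1$. Call $V$ *$Z$-finite* if $Z$ acts locally finitely.

A symmetric entire function of the $\ell_k$ is an entire function of their elementary symmetric polynomials, so it acts on every $Z$-finite module. This action respects products and locally uniform limits, and commutes with module maps. Inverting products of the entire function $1/\Gamma$, we obtain the operators
$$\Gamma^+_V(z)=\prod_k\Gamma(z+\ell_k),\qquad \Gamma^-_V(w)=\prod_k\Gamma(w+1-\ell_k).$$
They are meromorphic on each vector and are defined for generic parameters, meaning outside a countable set.

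Fix a partition $\{1,\dots,n\}=I\sqcup\bar I$ with $|I|=p$ and $|\bar I|=q$. For $i\in I$ and $j\in\bar I$, take variables $X_{ij}$ and put $Y_{ji}=\partial/\partial X_{ij}$. In block form, write
$$M=\begin{pmatrix}A&B\\C&D\end{pmatrix},\qquad 
L_I(y)=\begin{pmatrix}1&X\\0&1\end{pmatrix}\begin{pmatrix}y&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-Y&1\end{pmatrix}.$$
Finally, put $\xi=\sum X_{ij}E_{ij}$ and $\eta=\sum Y_{ji}E_{ji}$, summed over $i\in I$, $j\in\bar I$.

### The main theorem

**Theorem 1.**

**(A)** *Let $V$ be a $\mathfrak{gl}_n$-module that is $Z$-finite over $\mathfrak{gl}(\bar I)$. Using the shifted weights of $\mathfrak{gl}(\bar I)$, put*
$$G(w)=\prod_{k=1}^q\Gamma(w+1-\ell_k),\qquad \mathcal R(w)=e^{\xi}\,G(w)\,e^{-\eta}:V[X]\to V[[X]].$$
*Then*
$$\mathcal L(u)\,L_I(u+w)\,\mathcal R(w)=\mathcal R(w)\,L_I(u+w)\,\mathcal L(u).\tag{1}$$
*For generic $w$, every solution is $\mathcal R(w)$ times a $\mathfrak{gl}_n$-endomorphism of $V$.*

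**(B)** *Suppose that $V$ satisfies the rectangularity condition $M^2=\alpha M+\beta$ with $\alpha,\beta\in\mathbb C$, and that $V\otimes W$ is $Z$-finite. Then $R(z)=\Gamma^+_{V\otimes W}(z-\alpha)$ satisfies*
$$\mathcal L(u)\,\tilde{\mathcal L}(u+z)\,R(z)=R(z)\,\tilde{\mathcal L}(u+z)\,\mathcal L(u).\tag{2}$$

The finiteness hypotheses serve to define the gamma functions. They hold whenever the weight spaces are finite-dimensional. In particular, they hold for all highest or lowest weight modules and their tensor squares. Section 2 also gives a formal version for arbitrary modules.

### Previous work and what is new

These two solutions are the main results of Frassek, Łukowski, Meneghelli and Staudacher [1, §2.2 and §3.2]. In their notation $J^i_j=E_{ij}$, $\bar{\mathbf a}=X$, $\mathbf a=Y$, $w=z-q/2$ and $W=V$. Their form of (B) is formula (9) below. The fundamental case of (A) is in [2]. Part (B) goes back to [3] for $n=2$, and its finite-dimensional eigenvalues also follow from the tensor product graph method [4].

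The shortest general derivation I know is that of [1], on which later work such as [5] relies. It proceeds as follows:

1. It splits (1) into four operator equations.
2. It builds a companion matrix from the noncommutative Cayley–Hamilton theorem.
3. It diagonalises this matrix, obtaining shift operators with denominators $\ell_k-\ell_l$.
4. It determines their exchange relations from the higher Casimirs and solves the resulting recurrences.

For (B), the construction is repeated with a second family of shift operators.

The new idea here is to evaluate the gamma product on $\hat V$ instead of $V$. There it commutes with $M$ automatically, and a functional equation turns this commutation into both (1) and (2). No shift operators or recurrences appear. Coinciding shifted weights and non-semisimple modules need no special treatment. The uniqueness in (A) also removes the assumption, made in [1], that the middle factor is a function of the Casimirs.

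**Sections 2 and 3 contain the whole proof of Theorem 1.** Sections 4 and 5 prove its consequences for Hamiltonians and Q-operators, and Section 6 gives an extension. No result of [1] or [2] is used.

## 2. The functional equation

We use two classical facts about the irreducible polynomial modules $V_\lambda$ (see [6, 7]).

* **Pieri's rule.** $\hat V_\lambda$ is the direct sum of the $V_{\lambda+e_k}$ with $\lambda+e_k$ dominant. On the $k$-th summand, $M$ acts by $\ell_k=\lambda_k-k+1$. This holds because $2M$ is the quadratic Casimir of the tensor product minus those of the two factors.
* **Separation.** An element of $U(\mathfrak{gl}_n)$ that kills every $V_\lambda$ is zero. Indeed, it is a differential operator on $GL_n$ that kills all polynomials.

**Lemma.** *If $V$ is $Z$-finite, then so is $\hat V$, and*
$$\Gamma^+_{\hat V}(z)=(z+M)\,\Gamma^+_V(z),\qquad \Gamma^-_V(w)=(w-M)\,\Gamma^-_{\hat V}(w).\tag{3}$$
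*All the factors commute.*

*Proof.* The operator $M$ and the actions of $Z$ on $V$ and on $\hat V$ commute with one another. Write $f_V$ for the action of $\prod_k f(\ell_k)$ on $V$. We claim that
$$f_{\hat V}\,f(M)=f(M+1)\,f_V.\tag{4}$$
On $V_{\lambda+e_k}\subset\hat V_\lambda$ this is clear: $M=\ell_k$, and passing from $\lambda$ to $\lambda+e_k$ replaces the factor $f(\ell_k)$ by $f(\ell_k+1)$. For polynomial $f$, both sides of (4) are matrices over $U(\mathfrak{gl}_n)$. By separation, (4) then holds for every $V$.

Take $f(t)=y-t$, and write $c(y)=f_V$ and $\hat c(y)=f_{\hat V}$. Then (4) reads $c(y)=(y-M)(c(y)-\hat c(y))$. Hence $c(M)=0$, and the coefficients of $\hat c$ lie in $Z[M]$. So $M$ and the centre act locally finitely on $\hat V$.

Taylor approximation now extends (4) to entire $f$. Take $f(t)=1/\Gamma(z+t)$ and $f(t)=1/\Gamma(w+1-t)$, and use $\Gamma(x+1)=x\Gamma(x)$. ∎

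**Formal version.** Stirling's series expands $\Gamma^\pm_V(z)/\Gamma^\pm_{\mathbb C}(z)$ as $z^{\pm\sum_k E_{kk}}$ times an element of $1+z^{-1}Z[[z^{-1}]]$. Here $\mathbb C$ is the trivial module. Read in this way, (3) holds on each $V_\lambda$, and hence universally by separation. The proofs of (1) and (2) below therefore also apply, as formal identities, to arbitrary modules.

## 3. Proof of Theorem 1

### Part (A)

Hats denote operators for the module $\hat V$. Thus
$$e^{\hat\xi}=\begin{pmatrix}1&X\\0&1\end{pmatrix}e^{\xi},\qquad e^{-\hat\eta}=\begin{pmatrix}1&0\\-Y&1\end{pmatrix}e^{-\eta}.$$
Over $\mathfrak{gl}(\bar I)$ we have $\hat V=V^{\oplus p}\oplus(\mathbb C^q\otimes V)$. The Lemma for $\mathfrak{gl}(\bar I)$ therefore gives
$$G=\begin{pmatrix}1&0\\0&w-D\end{pmatrix}\hat G=\hat G\begin{pmatrix}1&0\\0&w-D\end{pmatrix}.\tag{5}$$

Put $y=u+w$, $\mathcal L=\mathcal L(u)$ and $\Pi=\operatorname{diag}(0,1)$. The entries of $C$ commute with each other, and so do those of $B$. Hence $Ye^{\xi}=e^{\xi}(Y+C)$ and $e^{-\eta}X=(X-B)e^{-\eta}$. Using these relations and then (5), we get
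$$\begin{aligned}
L_I(y)\,\mathcal R&=e^{\hat\xi}\begin{pmatrix}y&0\\-C&1\end{pmatrix}G\,e^{-\hat\eta}=e^{\hat\xi}\,(y-\Pi\mathcal L)\,\hat G\,e^{-\hat\eta},\\
\mathcal R\,L_I(y)&=e^{\hat\xi}\,G\begin{pmatrix}y&-B\\0&1\end{pmatrix}e^{-\hat\eta}=e^{\hat\xi}\,\hat G\,(y-\mathcal L\Pi)\,e^{-\hat\eta}.
\end{aligned}\tag{6}$$
Since $\mathcal L$ is a $\mathfrak{gl}_n$-module map, it commutes with $\hat\xi$, $\hat\eta$ and $\hat G$. Since $\Pi$ is a $\mathfrak{gl}(\bar I)$-module map, it commutes with $\hat G$. So (1) reduces to the trivial identity
$$\mathcal L\,(y-\Pi\mathcal L)=(y-\mathcal L\Pi)\,\mathcal L .$$

*Uniqueness.* Any operator $V[X]\to V[[X]]$ can be written as $e^\xi G'e^{-\eta}$. If it solves (1), the coefficients of $u$ in the off-diagonal blocks say that $G'$ commutes with $X$ and $Y$. Thus $G'\in\operatorname{End}V$, and the first equality in each line of (6) holds for $G'$. Comparing (1) for $G'$ and for $G$ shows that $G'G^{-1}$ commutes with
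$$\mathcal L\begin{pmatrix}y&0\\-C&1\end{pmatrix}=\begin{pmatrix}y(u+A)-BC&B\\(w-D)C&u+D\end{pmatrix}$$
for all $u$. For generic $w$ the matrix $w-D$ is invertible, so $G'G^{-1}$ commutes with $A,B,C,D$. ∎

### Part (B)

Put $S=M+\tilde M$. By the Lemma, $R$ commutes with $S$, and $(z-\alpha+S)R$ is the gamma product of the module $\mathbb C^n\otimes V\otimes W$. It therefore commutes with the module map $M$:
$$M(z-\alpha+M+\tilde M)\,R=R\,(z-\alpha+M+\tilde M)M .$$
The scalar $M^2-\alpha M=\beta$ cancels. With $K(z)=(z+\tilde M)M$ and $K'(z)=M(z+\tilde M)$, we have shown
$$SR=RS,\qquad K'(z)R=RK(z).\tag{7}$$
This is equivalent to (2), because
$$\mathcal L(u)\tilde{\mathcal L}(u+z)=u(u+z+S)+K'(z),\qquad \tilde{\mathcal L}(u+z)\mathcal L(u)=u(u+z+S)+K(z).\qquad∎$$

## 4. The Hamiltonian

Let $V$ be irreducible, with highest vector $v$ of weight $(s^a,0^{n-a})$, where $0<a<n$ and $s\in\mathbb C$. This covers the compact and non-compact rectangular modules of [1]. Adding a constant to the weight leaves $R$ unchanged, and reversing the indices gives the lowest weight modules.

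Take $I=\{1,\dots,a\}$. Then
$$Av=sv,\qquad Cv=Dv=0,\qquad ABv=(s-a)Bv,\qquad CBv=as\,v.$$
So the entries of $M^2-(s-a)M-as$ kill $v$. Their span is ad-stable, so they kill $V$. Thus (B) applies with $W=V$ and $\alpha=s-a$.

Let $\mathfrak R(z)$ be $R(z)$ divided by its eigenvalue on $v\otimes v$, and let $\ell_k^0$ be the shifted weights of that vector. Let $P$ be the permutation of the two factors, and let $\psi=\Gamma'/\Gamma$.

**Corollary 2.** *$\mathfrak R(z)$ is rational, and for generic $z$ it is the only solution of (2) fixing $v\otimes v$. It satisfies $\mathfrak R(0)=P$ and $\mathfrak R(-z)\mathfrak R(z)=1$. The Hamiltonian density is*
$$H=-P\,\mathfrak R'(0)=\lim_{z\to0}\sum_{k=1}^n\bigl[\psi(z-\alpha+\ell_k^0)-\psi(z-\alpha+\ell_k)\bigr].\tag{8}$$
*Put $r=\min(a,n-a)$ and $t_j=\frac12(\ell_{a+1-j}-\ell_{a+j}+1)$. On each irreducible subquotient of $V\otimes V$,*
$$\mathfrak R(z)=\prod_{j=1}^r\frac{\Gamma(z+t_j)\,\Gamma(z+1-t_j)}{\Gamma(z+s+j)\,\Gamma(z+1-s-j)},\qquad H=2\sum_{j=1}^r\bigl[\psi(s+j)-\psi(t_j)\bigr].\tag{9}$$
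*At poles, a difference $\psi(x+m)-\psi(x)$ means $\sum_{i=0}^{m-1}(x+i)^{-1}$.*

These are the formulas of [1, §§3.2–3.3].

*Proof.* **Step 1: the module $V$.** The module $V=\mathbb C[B]v$ is graded by the degree in the entries of $B$. Cauchy's formula [6] decomposes $\mathbb C[B]$ under $\mathfrak{gl}_a\oplus\mathfrak{gl}_{n-a}$. There is one irreducible summand for each partition $\mu$ with at most $r$ rows. It is generated by a product of minors whose sizes are the column lengths of $\mu$. Its image $V^\mu\subset V$, if nonzero, has highest weight $(\dots,s-\mu_2,s-\mu_1;\mu_1,\mu_2,\dots)$.

Let $c(\square)$ be the content of a box, its column index minus its row index. We claim that if $V^\mu\ne0$, then no box of $\mu$ has content $s$.

* For $s\notin\mathbb Z$ this is clear.
* For an integer $s\ge0$, the module is polynomial, so $\mu_1\le s$.
* For an integer $s=-m<0$, use the standard oscillator realisation $E_{ij}=\sum_{b=1}^m\bar c_{ib}c_{jb}$ on polynomials in variables $\phi_{ib}$. Here $(\bar c,c)$ is $(-\partial_\phi,\phi)$ for $i\le a$ and $(\phi,\partial_\phi)$ for $i>a$. The submodule generated by $1$ has $V$ as a quotient, and $B_{ij}=\sum_b\phi_{ib}\phi_{jb}$ has rank at most $m$. So $\mu$ has at most $m$ rows.

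Let $F(w)=G(w)^{-1}\prod_{k=1}^q\Gamma(w+k)$. It acts on $V^\mu$ by $\prod_{\square\in\mu}(w-c(\square))$, so $F(s)$ is invertible. By (5), the upper right block of $[M,\hat G^{-1}]=0$ reads $F(w)B=B(w-D)F(w)$. Hence the entries of $B(s-D)=F(s)BF(s)^{-1}$, applied to the vectors of degree $d$, span degree $d+1$.

**Step 2: $v\otimes v$ is cyclic for the entries of $S$ and $K(0)$.** Suppose the subspace it generates contains all vectors of degree $d$, and compute modulo that subspace. The upper right block of $S$ gives $\tilde B\equiv-B$ on degree $d$. The upper right block of $K(0)$ is $\tilde AB+\tilde BD$. For $x\in V$ of degree $d$, it gives
$$0\equiv(\tilde AB+\tilde BD)(x\otimes v)\equiv B(s-D)x\otimes v.$$
By Step 1, the subspace contains $x'\otimes v$ for every $x'$ of degree $d+1$. Since $\tilde B\equiv-B$, it contains all of degree $d+1$.

**Step 3: regularity and unitarity.** In each weight space, choose a basis consisting of monomials in the entries of $S$ and $K(0)$, applied to $v\otimes v$. Replacing $K(0)$ by $K(z)$ still gives a basis, except at finitely many nonzero $z$. By (7), any solution fixing $v\otimes v$ sends these vectors to the corresponding ones built from $S$ and $K'(z)$. This proves uniqueness, rationality and regularity at $0$. Since $PK(0)P=K'(0)$, it also gives $\mathfrak R(0)=P$.

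The module map $P$ commutes with $\mathfrak R$. Conjugating (7) at $-z$ by $P$, and adding $zS\,\mathfrak R(-z)$, gives $K(z)\mathfrak R(-z)=\mathfrak R(-z)K'(z)$. So $\mathfrak R(-z)\mathfrak R(z)$ fixes the bases just constructed, and equals $1$.

**Step 4: the formulas.** Equation (8) is the logarithmic derivative of $\mathfrak R$. Filter $V\otimes V$ by the submodules generated by $x\otimes v$ with $\deg x\le d$. The layers are generated by highest vectors of weights $(\dots,2s-\mu_1;\mu_1,\dots)$ with $V^\mu\ne0$. For such a weight and $j\le r$,
$$\ell_{a+1-j}-\alpha=s+j-\mu_j=t_j,\qquad \ell_{a+j}-\alpha=1-t_j,$$
and the other $\ell_k$ equal $\ell_k^0$. This gives the first formula in (9), which equals
$$\prod_{\square\in\mu}\frac{z-s+c(\square)}{z+s-c(\square)}.$$
Hence $H=\sum_{\square\in\mu}2/(s-c(\square))$, which is the second formula. ∎

## 5. The Q-operators

In this section we write $\mathcal R_I$ for $\mathcal R(w)$ multiplied by $\Gamma^-_V(w)^{-1}\prod_{k=q+1}^n\Gamma(w+k)$, where $\Gamma_V^-$ refers to the full algebra $\mathfrak{gl}_n$. This is the polynomial normalisation of [1, §2.6].

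Fix distinct nonzero twists $x_1,\dots,x_n$. Let $\mathcal D$ be the scaling $X_{ij}\mapsto(x_j/x_i)X_{ij}$ of $\mathbb C[X]$. For a polynomial $O$ in $X,Y$, put $\langle O\rangle=\operatorname{Tr}(\mathcal DO)/\operatorname{Tr}\mathcal D$, continued as a rational function of $x$. On a chain $V_1\otimes\dots\otimes V_L$, define
$$Q_I(w)=\bigl\langle\mathcal R_I^{(1)}(w)\cdots\mathcal R_I^{(L)}(w)\bigr\rangle .$$

For infinite-dimensional modules this may be an infinite sum, whose convergence is not addressed in [1]. We read it as a formal series in $1/w$, as follows. Put $\mathcal N_I=\sum_{i\in I}E_{ii}$. By Stirling's series, the middle factor of $\mathcal R_I$ is $(1+O(1/w))\,w^{\mathcal N_I}$. Moreover $w^{\mathcal N_I}e^{-\eta}=e^{-\eta/w}w^{\mathcal N_I}$, and only terms of equal degree in $X$ and $Y$ have nonzero trace. So $Q_I(w)w^{-\mathcal N_I}$, with $\mathcal N_I$ summed over the sites, is a well-defined element of weight zero in $U(\mathfrak{gl}_n)^{\otimes L}[[1/w]]$.

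**Corollary 3.** *The $Q_I(w)$ commute for all $I$ and $w$, and*
$$Q_I(w)=\frac{\det\bigl(x_i^{1-k}\,Q_{\{i\}}(w+1-k)\bigr)}{\det\bigl(x_i^{1-k}\bigr)}\qquad(i\in I,\ 1\le k\le p).\tag{10}$$
*For irreducible polynomial modules these are identities of polynomial matrices. For arbitrary modules they are identities of formal series.*

The operators of [1] are $\mathbf Q_I(z)=(\prod_{i\in I}x_i)^zQ_I(z-q/2)$. The Desnanot–Jacobi identity turns (10) into the QQ-relations
$$\frac{x_i-x_j}{\sqrt{x_ix_j}}\,\mathbf Q_{I\cup\{i,j\}}(z)\,\mathbf Q_I(z)=\mathbf Q_{I\cup i}(z+\tfrac12)\,\mathbf Q_{I\cup j}(z-\tfrac12)-\mathbf Q_{I\cup i}(z-\tfrac12)\,\mathbf Q_{I\cup j}(z+\tfrac12).$$
I do not revisit the standard passage from these to the Bethe equations, or the energy formula that [1] leaves unproved.

Step 1 below replaces the fusion computation of [1, §2.3]. Steps 2–4 reprove the known fundamental case [2], with inhomogeneities. They use the parameter exchange idea of Derkachov and Manashov [8] (see also [9]) and the limit of Lax matrices used in [10, 11].

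*Proof.* **Step 1: reduction to fundamental sites.** By separation, it suffices to treat irreducible polynomial modules. On the submodule $V'=\ker\mathcal L(u)\subset\hat V$, the first line of (6) reads
$$L_I(u+w)\,\mathcal R^V(w)=(u+w)\,\mathcal R^{V'}(w).$$
By (3), our normalisation absorbs the factor $u+w$.

By Pieri's rule, each $V_\lambda$ arises from the trivial module by repeatedly taking such kernels. So on $V_\lambda$, the operator $\mathcal R_I(w)$ is the restriction of a product of matrices $L_I(w+u_b)$. Neither the subspace nor the shifts $u_b$ depend on $I$ or $w$. It remains to treat
$$Q_I(w)=\bigl\langle L_I^{(1)}(w+u_1)\cdots L_I^{(N)}(w+u_N)\bigr\rangle$$
on a weight space of $(\mathbb C^n)^{\otimes N}$, say of weight $(N_1,\dots,N_n)$.

**Step 2: traces are determined by characters.** Let $W$ be a Verma module, or the module of Step 4, and take $x$ in the region where its traces converge. Put $x^E=\prod_i x_i^{E_{ii}}$ and
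$$T_W=\operatorname{tr}_W\bigl(x^E\mathcal L^{(1)}(u_1)\cdots\mathcal L^{(N)}(u_N)\bigr).$$
For $i\ne j$ and $g\in U(\mathfrak{gl}_n)$, cyclicity gives
$$(1-x_j/x_i)\operatorname{tr}(x^EE_{ij}g)=\operatorname{tr}(x^E[E_{ij},g]).$$
This lowers the degree of any PBW monomial containing an off-diagonal generator. Diagonal generators act on the character as $x_i\partial_{x_i}$. So $T_W$ is obtained from the character of $W$ by a differential operator independent of $W$. Its coefficients are rational and regular for distinct nonzero twists, and its leading term is $\prod_i(x_i\partial_{x_i})^{N_i}$.

A Verma module has character $x^\ell/\delta$, where $\delta=\det(x_i^{1-k})_{i,k=1}^n$. Write the image of this function as $T(\ell)\,x^\ell/\delta$. Then $T(\ell)$ is a matrix polynomial with top homogeneous part $\prod_i\ell_i^{N_i}$.

**Step 3: factorisation.** The matrix $\mathcal L(u)\tilde{\mathcal L}(u)$ makes the tensor product of two Verma modules, of highest weights $\lambda$ and $\lambda'$, a Yangian module. On the top vector this matrix is triangular, with diagonal entries $(u+\lambda_i)(u+\lambda_i')$. An irreducible highest weight Yangian module is determined by these diagonal entries [7, §3.2].

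Our module is irreducible off countably many hypersurfaces in $(\lambda,\lambda')$. Indeed, irreducibility amounts to two maximal rank conditions on each weight space: the space is reached from the top vector, and each of its nonzero vectors can be mapped back to the top vector. Replace $\tilde M$ by $\tilde M+1/\epsilon$. The acting algebra is then generated by the entries of $S$ and $M+\epsilon M\tilde M$. At $\epsilon=0$ these generate the action of $U(\mathfrak{gl}_n)^{\otimes2}$. So if both Verma modules are irreducible, each rank condition holds for small $\epsilon\ne0$, and hence off a hypersurface.

Taking traces, we conclude that $T(\ell)T(\ell')$ is invariant under each exchange $\ell_i\leftrightarrow\ell_i'$. This holds generically, and therefore identically. In particular, the $T(\ell)$ commute.

In the product $T(\ell)T(\ell^{(2)})\cdots T(\ell^{(n)})$, exchange $\ell_i\leftrightarrow\ell^{(i)}_i$ for each $i\ge2$. Then extract the coefficient of $\prod_{i\ge2}\prod_j(\ell_j^{(i)})^{N_j}$. The result is
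$$T(\ell)=T_1(\ell_1)\cdots T_n(\ell_n),$$
where $T_i(\ell_i)$ is the coefficient of $\prod_{j\ne i}\ell_j^{N_j}$ in $T(\ell)$. The $T_i$ are commuting monic polynomials of degrees $N_i$.

**Step 4: a limit.** The standard Holstein–Primakoff action of $\mathfrak{gl}_n$ on $\mathbb C[X]$ is
$$M=\begin{pmatrix}w-XY&(t-w)X+XYX\\-Y&t+YX\end{pmatrix}.$$
By Vandermonde's formula, its character is
$$\frac{\prod_{i\in I}x_i^{w}\prod_{j\in\bar I}x_j^{t+p}}{\prod_{i\in I,\,j\in\bar I}(1-x_j/x_i)}=\pm\frac{\det_{i\in I}(x_i^{w+1-k})\,\det_{j\in\bar I}(x_j^{t+1-k})}{\delta}.$$
Let $\mathcal W_I(w)$ be the right side of (10) with $T_i$ in place of $Q_{\{i\}}$. Applying Steps 2 and 3 term by term to this character gives
$$\bigl\langle\mathcal L^{(1)}(u_1)\cdots\mathcal L^{(N)}(u_N)\bigr\rangle=\mathcal W_I(w)\,\mathcal W_{\bar I}(t).$$
The polynomial $\mathcal W_{\bar I}$ is monic of degree $d=\sum_{j\in\bar I}N_j$. Divide by $t^d$ and let $t\to\infty$. Since $\mathcal L(u)\operatorname{diag}(1,1/t)\to L_I(u+w)$, we obtain $Q_I=\mathcal W_I$. In particular $Q_{\{i\}}=T_i$, and both assertions follow. ∎

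## 6. Beyond rectangular representations

The same argument gives an R-matrix and a Hamiltonian for every finite-dimensional irreducible module. I have not seen the following formula in the literature. Let $\mathsf t$ denote transposition in the last tensor factor.

**Proposition 4.** *For any finite-dimensional $V$ and $W$, the operator $R(z)=\Gamma^+_{V\otimes W^*}(-z)^{\mathsf t}$ solves (2). Suppose $W=V$ is irreducible, and let $P_\nu$ be the isotypic projectors of $V\otimes V^*$. Then the rescaled solution*
$$\mathfrak R(z)=\dim V\,\sum_\nu\ \prod_{k=1}^n\frac{\Gamma(\nu_k+1-k-z)}{\Gamma(1-k-z)}\ P_\nu^{\mathsf t}$$
*satisfies $\mathfrak R(0)=P$. It therefore defines a Hamiltonian density $-P\,\mathfrak R'(0)$.*

*Proof.* Apply the Lemma to $V\otimes W^*$, with the factors in both orders, and transpose. This gives
$$\Theta:=\Gamma^+_{\mathbb C^n\otimes V\otimes W^*}(-z)^{\mathsf t}=(M-z)R-R\tilde M=R(M-z)-\tilde MR .$$
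The last equality says $SR=RS$. The module map $M$ does not act on the transposed factor, so $M\Theta=\Theta M$. Insert the second expression for $\Theta$ on the left and the first on the right. The terms $MRM$ cancel, leaving $K'(z)R=RK(z)$. This proves (7), and hence (2).

At $z=0$ each denominator $\Gamma(1-k-z)$ has a simple pole, so each ratio is regular. If $\nu\ne0$, then $\nu_1\ge1$, because $\sum_k\nu_k=0$. The first ratio then vanishes. Only the projector $P_0$ onto the invariant line survives, and $P_0^{\mathsf t}=P/\dim V$. ∎
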